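\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\dM}{d\mathcal M}
\newcommand{\vb}{\overline v}
\newcommand{\vt}{\widetilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\Upsilon}

\title[Global $z$-weak solutions of the stochastic primitive equations]{Global $z$-Weak Solutions of the Stochastic Primitive Equations with Horizontal Viscosity and Diffusivity}
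\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q86, 35R60, 60H15, 76D03}
\keywords{Primitive equations, horizontal viscosity, transport noise, $z$-weak solutions}

\begin{document}

\begin{abstract}
We prove global pathwise existence and uniqueness for the stochastic 3D primitive equations without vertical viscosity or diffusivity, on a bounded cylinder with a no-slip lateral wall. The initial data and their vertical derivatives only have to be square integrable. The noise contains a horizontal transport term tangent to the wall, which may depend on depth and act on the pressure, and a Lipschitz multiplicative term. In It\^o form its size is limited only by stochastic parabolicity. Divergence-free Stratonovich transport noise may have any size. Without noise we obtain global strong solutions for all $H^1$ data, the endpoint missing from the deterministic theory.
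\end{abstract}

\maketitle

\section{Introduction and main results}

The primitive equations are the standard hydrostatic model of the ocean and the atmosphere. When dissipation acts only horizontally, solutions gain no regularity in the vertical direction. The deterministic local theory then works with $z$-weak solutions, which have one vertical derivative in $L^2$. We show that this regularity suffices for global existence, also in the presence of transport noise.

\subsection{Primitive equations with horizontal viscosity and diffusivity}
Let $G\subset\R^2$ be a bounded smooth domain with outer normal $n_G$. We normalize the depth and put $I=(-1,0)$, $M=G\times I$ and $\Gamma_l=\partial G\times I$. Points of $M$ are written $(x,z)$, and $\nabla$, $\Div$, $\Delta$ always act on the horizontal variable $x$ only. After integration of the hydrostatic balance, the horizontal velocity and the temperature $U=(v,T)$ solve
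\begin{equation}\label{eq:PE}
\begin{aligned}
dv+[v\cdot\nabla v+w\partial_zv-\nu\Delta v]\,dt+\nabla dp_s&=F_v(U)\,dt+\textstyle\sum_k\sigma^v_k(U)\,dW^k,\\
dT+[v\cdot\nabla T+w\partial_zT-\nu_T\Delta T]\,dt&=f_T\,dt+\textstyle\sum_k\sigma^T_k(U)\,dW^k,\\
\Div v+\partial_zw=0,\qquad\partial_zp_s&=0,\qquad U(0)=U_0.
\end{aligned}
\end{equation}
Here $\nu,\nu_T>0$, the $W^k$ are independent Brownian motions, and
\[
F_v(U)=f_v-k_0v^\perp+\beta_0\int_z^0\nabla T\,dz',\qquad k_0,\beta_0\in\R,
\]
collects the external, Coriolis and buoyancy forces. The boundary conditions are
\begin{equation}\label{eq:BC}
v=0,\quad\partial_{n_G}T=0\quad\text{on }\Gamma_l,\qquad w=0\quad\text{for }z\in\{-1,0\}.
\end{equation}

\subsection{Previous results -- deterministic}
With full dissipation, Cao and Titi \cite{CT} proved global well-posedness in $H^1$, and Ju \cite{Ju} did so for $z$-weak solutions. Li and Yuan \cite{LY} removed the vertical diffusivity but kept the vertical viscosity; see also \cite{WZ}.

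With horizontal dissipation only, Cao, Li and Titi obtained global periodic solutions for $H^2$ data \cite{CLT16}. In \cite{CLT17} they proved local existence in $H^1$, and global existence if in addition $U_0\in L^\infty$ and $\partial_zv_0\in L^q$ for some $q>2$. Hussein, Saal and Wrona \cite{HSW} treated the isothermal system with a no-slip wall. They constructed local $z$-weak solutions and showed that these are global, again if $\partial_zv_0\in L^q$ with $q>2$. We know of no result for large data at the endpoint $q=2$.

\subsection{Previous results -- stochastic}
With full dissipation, global solutions for multiplicative noise were found in \cite{DGTZ}, and transport of the vertical mean was added in \cite{BS}. Agresti, Hieber, Hussein and Saal \cite{AHHS} allowed transport noise under the parabolicity condition alone; see also \cite{Ag}. They work with horizontal periodicity, and their global theorem requires the horizontal components of the transport fields to be independent of $z$. A no-slip wall creates a further obstacle, because the projected noise does not vanish there. Already for the 2D Navier--Stokes equations this obstructs the usual $H^1$ estimate \cite{Go,LZ}.

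The closest work is that of Saal and Slav\'ik \cite{SS}, who studied \eqref{eq:PE}--\eqref{eq:BC}. Their local theorem requires $U_0\in H^1$, $\partial_z^2U_0\in L^2$ and boundary conditions for $U_0$ at the top and bottom. Their global theorem also requires $U_0\in L^{132}$, $\partial_zv_0\in L^6$ and several moments. It concerns small noise of the form
\begin{equation}\label{eq:SS}
\sigma^v_k=\Psi_k(x)\cdot\nabla\vt+\Phi_k(z)\cdot\nabla\vb+h_k(v)
\end{equation}
that does not act on the pressure. Here $\vb=\int_Iv\,dz$ and $\vt=v-\vb$.

\subsection{Main results}
The notation and the assumptions (N1)--(N3) are given in Section \ref{sec:pre}. The space $H_1$ consists of the hydrostatically solenoidal $U$ with $U,\partial_zU\in L^2(M)$, and $V_1$ carries one more horizontal derivative. Throughout, $U_0$ is any $\mathcal F_0$-measurable random variable in $H_1$, and $f=(f_v,f_T)$ is progressively measurable with $f,\partial_zf\in L^2_{\rm loc}([0,\infty);L^2(M))$ almost surely. No moments are assumed.

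\begin{theorem}[Maximal existence]\label{thm:max}
Under \textup{(N1)} and \textup{(N2)}, problem \eqref{eq:PE}--\eqref{eq:BC} has a unique maximal pathwise solution $(U,\xi)$ in the sense of Definition \ref{def:sol}.
\end{theorem}

\begin{theorem}[Global existence]\label{thm:glob}
Assume in addition that
\begin{equation}\label{eq:noise}
\sigma^v_k(U)=\phi_k(x,z)\cdot\nabla v+\psi_k(x,z)\cdot\nabla\vb+h_k(x,z,v)+g_k(U),
\end{equation}
where, as specified in \textup{(N3)}, $\phi_k,\psi_k$ are tangent to $\Gamma_l$ and satisfy the stochastic parabolicity condition, $h$ is Lipschitz, and $g$ is a nonlocal term of order zero. Then $\xi=\infty$ and
\[
U\in C([0,\infty);H_1)\cap L^2_{\rm loc}([0,\infty);V_1)\quad\text{almost surely.}
\]
\end{theorem}

\begin{theorem}[Stratonovich noise of any size]\label{thm:strat}
Let $(\phi_k)$ satisfy \textup{(N3a)} and $\Div\phi_k=0$. Then \eqref{eq:PE}--\eqref{eq:BC} with the noise $\sum_k\phi_k\cdot\nabla U\circ dW^k$ has a unique global pathwise solution in the same class.
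\end{theorem}

\begin{corollary}[Strong solutions]\label{cor:strong}
\textup{(a)} If $\sigma=0$ and $U_0\in H_1\cap V\subset H^1(M)^3$, then the global solution also belongs to $C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);D(A))$.

\textup{(b)} Assume \textup{(N1)--(N3)} and $\|A^{1/2}P\sigma(U)\|^2\le2\kappa\|AU\|^2+c(1+\|U\|_V^2)$ with $\kappa<1$. Then every maximal strong solution in the sense of \cite{SS} is global.
\end{corollary}

\begin{remark}[Scope]
The hypotheses of \cite{SS} include a bound as in (b). With the Dirichlet operator that is used there, it forces the noise to vanish on $\Gamma_l$, so the fields in \eqref{eq:SS} are tangent to the wall. Hence Theorem \ref{thm:glob} covers these transport terms, and it covers the zero-order terms of \cite[Example 2.7]{SS}. It does not cover every abstract nonlocal map $h_k$ admitted in \cite{SS}. We also do not treat fields that cross the wall, vertical transport noise, or periodic domains.

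No result of \cite{SS} is used below. In particular we avoid the logarithmic inequality with the single norm $L^{132}$ \cite[Proposition 4.1]{SS}. As stated in the arXiv version, it fails for the concentrating functions $\eps^{-3/132}F(\cdot/\eps)$.
\end{remark}

The proof of Theorem \ref{thm:glob} has three steps. First we couple an $L^4$ estimate for $\vt$ with a gradient estimate, as in \cite{HK,AHHS}. In place of $\nabla\vb$ we estimate the conormal derivatives (cf.\ \cite{MR}) of the whole velocity in a negative vertical norm. This handles both the wall and the depth dependence of the noise.

Second, we show that $\vt$ has almost Gaussian tails in space. We compare it with the expanding field $Kx$, the analogue of a rarefaction wave for Burgers' equation. The nonlinearity then produces a damping of strength $K$. This damping dominates the It\^o correction once a fast Ornstein--Uhlenbeck corrector is added, in the spirit of the perturbed test function method \cite{Ku}.

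Third, an Osgood argument bounds $\partial_zv$. The idea of deducing regularity from such tails, in the form $\|v\|_{L^q}\lesssim\sqrt q$, is due to \cite{CLT16,CLT17}.

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes the setting. Theorem \ref{thm:max} is proved in Section \ref{sec:max}, Theorem \ref{thm:glob} and Corollary \ref{cor:strong} in Section \ref{sec:glob}, and Theorem \ref{thm:strat} in Section \ref{sec:strat}. The appendix contains two auxiliary lemmas.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces and notation}
For a space $E$ of functions on $I$ we write $L^p_xE=L^p(G;E)$ and $H^s_xE=H^s(G;E)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(M)$, and $\|\cdot\|_p$ to $L^p(M)$. Functions on $G$ are also regarded as functions on $M$. For sequences indexed by $k$, all norms include the $\ell^2$ norm. We put $y^*(x)=\operatorname{ess\,sup}_z|y(x,z)|$. Large and small positive constants are denoted by $c$ and $c_0$.

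We use the following standard inequalities, where $E$ is a Hilbert space:
\begin{gather}
\|y\|_{L^4_xE}^2\le c\|y\|_{L^2_xE}\|y\|_{H^1_xE},\qquad(y^*)^2\le c\|y\|_{L^2_z}\|y\|_{H^1_z},\label{eq:lady}\\
\|y\|_{2r}\le c\sqrt r\,\|y\|^{1/r}\|y\|_{H^1(G)}^{1-1/r},\qquad y\in H^1(G),\ r\ge1;\label{eq:GN}
\end{gather}
see \cite{Oz} for \eqref{eq:GN}. Let $\cV\in L^r(G)$, $2\le r<\infty$, and $r'=r/(r-1)$. By H\"older's inequality and \eqref{eq:lady}, $\int_M\cV|y|^2\le c\|\cV\|_r\|y\|^{2-2/r}\|y\|_{H^1_xL^2_z}^{2/r}$. Hence
\begin{equation}\label{eq:pot}
\int_M\cV|y|^2\le\eps\|\nabla y\|^2+c_\eps\big(1+\|\cV\|_r^{r'}\big)\|y\|^2,
\end{equation}
with $c_\eps$ independent of $r$.

\subsection{Functional formulation}
Let $P_G$ be the Helmholtz projection onto $L^2_\sigma(G)$, and set
\begin{gather*}
\bH=\{v\in L^2(M)^2:\vb\in L^2_\sigma(G)\},\qquad\bV=\bH\cap H^1_0(G;L^2_z),\\
H=\bH\times L^2(M),\quad V=\bV\times H^1_xL^2_z,\quad H_1=H\cap L^2_xH^1_z,\quad V_1=V\cap H^1_xH^1_z.
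\end{gather*}
The norms of these spaces are also applied to $v$ alone. The orthogonal projection $P$ onto $H$ acts by $Pv=\vt+P_G\vb$ and leaves $T$ unchanged. Let $A$ be the self-adjoint operator of the form $\mathfrak a(U)=\nu\|\nabla v\|^2+\nu_T\|\nabla T\|^2$ on $V$. For $v\in\bV$ put $w(v)=-\int_{-1}^z\Div v\,dz'$ and
\[
B(v,y)=v\cdot\nabla y+w(v)\partial_zy,\qquad b(v,y,\zeta)=\langle B(v,y),\zeta\rangle=-b(v,\zeta,y).
\]
With $F=(F_v,f_T)$ and $\sigma=(\sigma^v,\sigma^T)$, the problem becomes
\begin{equation}\label{eq:abs}
dU+[AU+PB(v,U)]\,dt=PF(U)\,dt+P\sigma(U)\,dW,\qquad U(0)=U_0.
\end{equation}
We have $\partial_zB(v,y)=B(v,\partial_zy)+B'(v,y)$, where $B'(v,y)=\partial_zv\cdot\nabla y-(\Div v)\partial_zy$.

\begin{proposition}
Let $U=(v,T)\in V_1$ and $Z=(v_Z,T_Z)\in V_1$. Then
\begin{align}
\|B(v,Z)\|_{L^{4/3}_xL^2_z}&\le c\|v^*\|_4\|\nabla Z\|+c\|\nabla v\|\|\partial_zZ\|_{L^4_xL^2_z},\label{eq:B1}\\
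|b(v_Z,U,Z)|&\le\eps\|Z\|_V^2+c_\eps(1+\|U\|_{H_1}^2)\|U\|_{V_1}^2\|Z\|^2,\label{eq:B2}\\
|\langle B'(v,U),\partial_zU\rangle|&\le\eps\|U\|_{V_1}^2+c_\eps(1+\|v\|_{H_1}^2)\|v\|_{V_1}^2\|\partial_zU\|^2,\label{eq:B3}\\
|\langle B'(v,y),\partial_zy\rangle|&\le\eps\|\nabla\partial_zy\|^2+c_\eps\int_M(y^*)^2|\partial_zy|^2,\qquad y\in\{v,U\}.\label{eq:B4}
\end{align}
\end{proposition}

\begin{proof}
Since $w(v)^*\le\|\Div v\|_{L^2_z}$, H\"older's inequality gives \eqref{eq:B1}. It also bounds the left-hand sides of \eqref{eq:B2} and \eqref{eq:B3}, respectively, by constant multiples of
\begin{gather*}
\|U\|_{V_1}\|Z\|^2_{L^4_xL^2_z}+\|\nabla Z\|\|\partial_zU\|_{L^4_xL^2_z}\|Z\|_{L^4_xL^2_z},\\
\|\partial_zv\|_{L^4_xL^2_z}\|U\|_{V_1}\|\partial_zU\|_{L^4_xL^2_z}+\|v\|_{V_1}\|\partial_zU\|^2_{L^4_xL^2_z}.
\end{gather*}
Now apply \eqref{eq:lady} and Young's inequality. For \eqref{eq:B4}, integrate both terms by parts in $x$, using $v=\partial_zv=0$ on $\Gamma_l$.
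\end{proof}

\subsection{Assumptions on noise}
The map $\sigma=(\sigma_k)\colon V\to L^2(M;\ell^2)^3$ satisfies, for some $\kappa<1$,
\begin{align*}
\|\sigma(U)-\sigma(U')\|^2&\le2\kappa\,\mathfrak a(U-U')+c\|U-U'\|^2,&&U,U'\in V,\tag{N1}\\
\|\partial_z\sigma(U)\|^2&\le2\kappa\,\mathfrak a(\partial_zU)+c(1+\|U\|_V^2+\|\partial_zU\|^2),&&U\in V_1.\tag{N2}
\end{align*}
Assumption (N3) says that $\sigma^v$ has the form \eqref{eq:noise} with the following properties.
\begin{itemize}
\item[(N3a)] The sequences $\phi,\psi$ and their derivatives $\nabla$, $\partial_z$, $\nabla\partial_z$ lie in $L^\infty(M;\ell^2)$, and $\phi_k\cdot n_G=\psi_k\cdot n_G=0$ on $\Gamma_l$.
\item[(N3b)] For all $x\in G$ and $\eta\in L^2(I)^2$, $\ \sum_k\|\phi_k\cdot\eta+\psi_k\cdot\overline\eta\|_{L^2_z}^2\le2\kappa\nu\|\eta\|_{L^2_z}^2$.
\item[(N3c)] The map $h\colon\overline M\times\R^2\to(\ell^2)^2$ satisfies
\[
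|h(p,\eta)-h(p',\eta')|\le c|\eta-\eta'|+c(1+|\eta|)|p-p'|.
\]
\item[(N3d)] The map $g\colon H\to L^2(M;\ell^2)^2$ is Lipschitz, and
\[
\|g(U)\|_{L^2_xH^1_z}\le c(1+\|U\|),\qquad\|g(U)\|_{H^1_xH^1_z}\le c(1+\|U\|_V).
\]
\end{itemize}
Taking $\eta$ in (N3b) with mean zero and concentrated near a point, we get
\begin{equation}\label{eq:par}
\textstyle\sum_k(\phi_k(x,z)\cdot\eta)^2\le2\kappa\nu|\eta|^2,\qquad\eta\in\R^2.
\end{equation}
If $\psi=0$, then (N3b) is equivalent to \eqref{eq:par}, the usual stochastic parabolicity condition. By diagonalization, \eqref{eq:par} implies for every nonnegative quadratic form $Q$ on $\R^2$ that
\begin{equation}\label{eq:parQ}
\textstyle\frac12\sum_kQ(\phi_k\cdot\nabla y)\le\kappa\nu\sum_{i=1}^2Q(\partial_iy).
\end{equation}

\begin{example}
The term $g$ may contain $\vb$ and $\int_z^0T\,dz'$ with smooth coefficients. Neither $g$ nor $h$ has to vanish on the boundary. Suppose that (N3) holds and that $\sigma^T_k$ is the sum of a parabolic transport term $\phi^T_k\cdot\nabla T$ and an affine function of $(U,\vb,\nabla v,\nabla\vb)$, with coefficients that are Lipschitz into $\ell^2$. Then (N1) and (N2) hold after $T$ is replaced by a small multiple of itself. This rescaling does not change the form of \eqref{eq:PE}.
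\end{example}

\subsection{Stochastic preliminaries}
We fix a stochastic basis with the usual conditions. The symbol $\dM$ stands for the differential of a continuous local martingale, which may change from line to line.

We apply It\^o's formula to processes in $C_tH\cap L^2_tV\subset L^4_tD(A^{1/4})$ with drift in $L^2_tV'+L^{4/3}_tD(A^{1/4})'$. This covers drifts in $L^{4/3}_tL^{4/3}_xL^2_z$. The formula for the squared norm follows by projecting onto finitely many eigenfunctions and passing to the limit. The same argument applies to $\int_M\Phi(x,z,\vt)$ when $\Phi(x,z,\eta)$ has bounded continuous second derivatives and $\partial_\eta\Phi(x,z,0)=0$. Here $\Phi$ may also depend smoothly on a further Hilbert-valued It\^o process. The result agrees with the formal pointwise calculation followed by integration by parts.

We need the stochastic maximal regularity of the Stokes operator $A_G$ on $G$ \cite[Theorem 1.1 and Section 2.3.1]{NVW}. For $Z(t)=\int_0^te^{-\nu(t-s)A_G}P_G\gamma\,dW$ it gives
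\begin{equation}\label{eq:SMR}
\mathbb E\int_0^t\|\nabla Z\|_4^4\,ds\le c\,\mathbb E\int_0^t\|\gamma\|_4^4\,ds.
\end{equation}

\subsection{Notion of solution}
\begin{definition}\label{def:sol}
A \emph{local pathwise solution} $(U,\tau)$ consists of a finite stopping time and an adapted process with $U\in C([0,\tau];H_1)\cap L^2(0,\tau;V_1)$ a.s., which satisfies \eqref{eq:abs} in $V'$ on $[0,\tau]$. The pair $(U,\xi)$ is a \emph{maximal pathwise solution} if $\xi>0$, there are stopping times $\tau_i\uparrow\xi$ such that each $(U,\tau_i)$ is a local solution, and
\begin{equation}\label{eq:blow}
\int_0^\xi\|U^*\|_4^4\,dt=\infty\quad\text{a.s.\ on }\{\xi<\infty\}.
\end{equation}
It is \emph{global} if $\xi=\infty$ almost surely.
\end{definition}

\section{Existence of maximal solutions}\label{sec:max}

We discretize only the vertical variable, with the cosine basis of \cite{HSW}. We then compare the approximations up to stopping times, as in \cite{GZ}.

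\subsection{Galerkin scheme}
Let $\Pi_n$ be the projection in $z$ onto $\cos(j\pi z)$, $0\le j\le n$. It commutes with $P$ and $A$, it is orthogonal in both $L^2_z$ and $H^1_z$, and $\|(1-\Pi_n)y\|_{L^2_z}\le n^{-1}\|\partial_zy\|_{L^2_z}$. Consider
\begin{equation}\label{eq:gal}
dU^n+[AU^n+\Pi_nPB(v^n,U^n)]\,dt=\Pi_nPF(U^n)\,dt+\Pi_nP\sigma(U^n)\,dW
\end{equation}
with $U^n(0)=\Pi_nU_0$. By (N1), solutions of \eqref{eq:gal} and of \eqref{eq:abs} satisfy
\begin{equation}\label{eq:energy}
d\|U\|^2+c_0\|U\|_V^2\,dt\le c(1+\|f\|^2+\|U\|^2)\,dt+\dM.
\end{equation}

\begin{lemma}
Equation \eqref{eq:gal} has a global solution in $C_t\Pi_nH\cap L^2_{t,\rm loc}V$.
\end{lemma}

\begin{proof}
We work on a bounded time interval. By localization we may assume that $\|U_0\|$ and $\int\|f\|^2dt$ are bounded. Replace $B$ by a given progressive process $\mathsf b\in L^2_\Omega L^2_tV'$. By (N1) the equation is then monotone and coercive, so it has a unique variational solution \cite{KR}. Apply It\^o's formula to the difference of two solutions, first in expectation and then with the Burkholder--Davis--Gundy inequality. This shows that $\mathsf b\mapsto U$ extends to a Lipschitz map from $L^2_\Omega L^{4/3}_tL^{4/3}_xL^2_z$ to $L^2_\Omega(C_tH\cap L^2_tV)$.

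Let $\mathcal X_t=L^2(0,t;V)\cap L^4(0,t;L^4_xL^2_z)$. On the range of $\Pi_n$, \eqref{eq:B1} shows that $B$ is a bounded bilinear map from $\mathcal X_t\times\mathcal X_t$ to $L^{4/3}_tL^{4/3}_xL^2_z$. Multiply $B(v,U)(t)$ by a Lipschitz cut-off of $\|U\|_{\mathcal X_t}/\eps$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The resulting map has Lipschitz constant at most $c_n\eps$. For a small $\eps$ independent of the data, the contraction principle gives a solution until $\|U\|_{\mathcal X_t}$ reaches $\eps$. We restart at that time. By \eqref{eq:energy} and Lemma \ref{lem:gron}, the total $\mathcal X$-norm is finite, so only finitely many restarts occur.
\end{proof}

\subsection{Estimates and convergence}
Put $\ell_n(t)=t+(\int_0^t\|(U^n)^*\|_4^4\,ds)^{1/4}$, and let $\tau^n_i$ be the time at which $\ell_n$ reaches $i\in\mathbb N$. By (N2), \eqref{eq:B4} and \eqref{eq:pot} with $r=2$,
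\begin{multline*}
d\|\partial_zU^n\|^2+c_0\|\nabla\partial_zU^n\|^2dt\\
\le c\big[(1+\|(U^n)^*\|_4^4)\|\partial_zU^n\|^2+1+\|U^n\|_V^2+\|\partial_zf\|^2\big]dt+\dM.
\end{multline*}
With \eqref{eq:energy} and Lemma \ref{lem:gron}, it follows for each $i$ that
\begin{equation}\label{eq:unif}
\sup_{[0,\tau^n_i]}\|U^n\|_{H_1}^2+\int_0^{\tau^n_i}\|U^n\|_{V_1}^2dt\quad\text{is bounded in probability as }n\to\infty.
\end{equation}
Let $m>n$ and $Z=U^m-U^n$. Then (N1) and \eqref{eq:B2} give
\begin{equation}\label{eq:diff}
d\|Z\|^2+c_0\|Z\|_V^2dt\le\big[c(1+\|U^n\|_{H_1}^2)(1+\|U^n\|_{V_1}^2)\|Z\|^2+e_{n,m}\big]dt+\dM.
\end{equation}
The error comes from $\Pi_m-\Pi_n$ and equals
\[
e_{n,m}=\frac cn\big(\|B(v^n,U^n)\|_{L^{4/3}_xL^2_z}+\|F(U^n)\|\big)\|U^m\|_{L^4_xH^1_z}+\frac c{n^2}\|\partial_z\sigma(U^n)\|^2.
\]
By \eqref{eq:B1} and \eqref{eq:unif}, its integral up to $\tau_i^n\wedge\tau_i^m$ tends to zero in probability. Lemma \ref{lem:gron} shows that $Z\to0$ in probability in $C_tH\cap L^2_tV$ on this interval. Moreover $(Z^*)^2\le c\|Z\|_{L^2_z}\|Z\|_{H^1_z}$, so \eqref{eq:lady} and \eqref{eq:unif} give $Z^*\to0$ in $L^4_tL^4_x$. Let $d_i(n,m)$ be the sum of these norms. After passing to a subsequence, which we do not relabel,
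\begin{equation}\label{eq:sum}
\textstyle\sum_nd_i(n,n+1)<\infty\quad\text{for all }i,\text{ almost surely.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:max}}
\emph{Step 1: the limit.} The $\ell_n$ are continuous and increasing, so $\sup_t|\ell_n\wedge i-\ell_{n+1}\wedge i|\le d_i(n,n+1)$. By \eqref{eq:sum}, $\ell_n$ converges to an adapted, continuous, nondecreasing process $\ell$ with values in $[0,\infty]$ and $\ell(0)=0$. Let $\tau_i$ be the time at which $\ell$ reaches $i$, and let $\xi=\lim\tau_i>0$.

For large $n$ we have $\tau_i\le\tau^n_{i+1}$. Hence $U^n$ converges on $[0,\tau_i]$ to some $U$ in $C_tH\cap L^2_tV\cap L^4_tL^4_xL^\infty_z$. It follows that $\ell(t)=t+(\int_0^t\|U^*\|_4^4)^{1/4}$ for $t<\xi$, which gives \eqref{eq:blow}. By \eqref{eq:unif} and Fatou's lemma, $U\in L^\infty_tH_1\cap L^2_tV_1$ on $[0,\tau_i]$. Testing \eqref{eq:gal} with elements of $\Pi_mV$ and letting $n\to\infty$, we obtain \eqref{eq:abs}.

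\emph{Step 2: continuity in $H_1$.} Extend $U$, $F$ and $\sigma$ evenly and $w$ oddly to $2$-periodic functions of $z$. Let $y_\eps$ be a mollification in $z$ of $\partial_zU$ with an even kernel. Its equation has no pressure, and its nonlinear term is $B(v,y_\eps)+B'(v,U)+r_\eps$ with a commutator $r_\eps$. For a.e.\ $(t,x)$ the function $w$ is Lipschitz in $z$. Friedrichs' lemma \cite[Lemma II.1]{DL} therefore gives $r_\eps\to0$ in $L^2_z$, and $\|r_\eps\|_{L^2_z}\le c\|U\|_{H^1_z}\|\nabla U\|_{H^1_z}$. By dominated convergence, $r_\eps\to0$ in $L^{4/3}_tL^{4/3}_xL^2_z$.

The transport term drops out of It\^o's formula for $\|y_\eps-y_{\eps'}\|^2$. By Lemma \ref{lem:gron}, $y_\eps$ is thus Cauchy in probability in $C([0,\tau_i];L^2)$. So $U$ is continuous in $H_1$. In the limit we also get
\begin{equation}\label{eq:itoz}
d\|\partial_zU\|^2+2\mathfrak a(\partial_zU)dt=\big[2\langle\partial_zF-B'(v,U),\partial_zU\rangle+\|\partial_z\sigma\|^2\big]dt+\dM,
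\end{equation}
and the same identity for $v$ alone.

\emph{Step 3: uniqueness.} The difference of two local solutions satisfies \eqref{eq:diff} without the error term. It vanishes by Lemma \ref{lem:gron}. Then \eqref{eq:blow} determines $\xi$.\qed

\section{Global existence}\label{sec:glob}

Assume (N1)--(N3), fix $t_*>0$, and put $\tau=\xi\wedge t_*$. For almost every $t_0$ we have $U(t_0)\in V_1$ a.s.\ on $\{t_0<\xi\}$. Since $\xi>0$, it suffices to fix such a $t_0<t_*$ and to prove $\int_{t_0}^\tau\|U^*\|_4^4\,dt<\infty$ on this event. From now on ``bounded'', ``integrable'' and $L^p_t$ refer to $[t_0,\tau)$ and are meant almost surely. ``Locally'' refers to the intervals $[t_0,\tau\wedge\tau_i]$. By \eqref{eq:energy}, the process
\[
a=(1+\|U\|^2)(1+\|U\|_V^2)+\|f\|_{L^2_xH^1_z}^2
\]
is integrable and $\|U\|$ is bounded. Note that $\|v\|_{L^4_xL^2_z}^4\le ca$.

\subsection{Estimates by splitting}
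Let $\varrho\in C^\infty(\overline G)$ be positive in $G$ and equal to the distance to $\partial G$ near $\partial G$. We use the tangent fields $X_0=\nabla^\perp\varrho$, $X_1=\varrho e_1$, $X_2=\varrho e_2$, and write $X_jv=X_j\cdot\nabla v$. Since $\phi_k-(\phi_k\cdot X_0)X_0$ vanishes on $\Gamma_l$, (N3a) gives
\begin{equation}\label{eq:span}
\textstyle\phi_k=\sum_j\phi^j_kX_j\quad\text{with }\phi^j,\partial_z\phi^j\in L^\infty(M;\ell^2),
\end{equation}
and likewise for $\psi$.

Let $J=(1-\delta^2\partial_z^2)^{-1/2}$ with Neumann conditions on $I$. The norm $\|J\eta\|_{L^2_z}$ is dual to $(\|y\|_{L^2_z}^2+\delta^2\|\partial_zy\|_{L^2_z}^2)^{1/2}$. The adjoint of the map in (N3b) is $(y_k)\mapsto\sum_k(\phi_ky_k+\overline{\psi_ky_k})$. By (N3b) and \eqref{eq:par}, its norm with respect to this $H^1_z$ norm is at most $\sqrt{2\kappa\nu}+c\delta$. We fix $\delta$ so small that, for some $\kappa_1<1$,
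\begin{equation}\label{eq:parJ}
\textstyle\sum_k\|J(\phi_k\cdot\eta+\psi_k\cdot\overline\eta)\|_{L^2_z}^2\le2\kappa_1\nu\|J\eta\|_{L^2_z}^2.
\end{equation}
Duality also gives
\begin{equation}\label{eq:J}
\|J(y\eta)\|_{L^2_z}\le c\|y\|_{H^1_z}\|J\eta\|_{L^2_z},\qquad|\overline\eta|+\Big\|\int_{-1}^z\eta\Big\|_{L^2_z}\le c\|J\eta\|_{L^2_z}\le c\|\eta\|_{L^1_z}.
\end{equation}
Define a function of $(t,x)$ and a process, not yet known to be finite, by
\[
\Up=1+\|v\|_{L^2_z}+\|g(U)\|_{H^1_z}+\sum_j\|JX_jv\|_{L^2_z},\qquad\cD=\sum_j\|J\nabla X_jv\|^2.
\]
We have $\nabla(\phi_k\cdot\nabla v)=\sum_j\phi_k^j\nabla X_jv+O(|\nabla v|)$. So \eqref{eq:span} and \eqref{eq:J} yield
\begin{equation}\label{eq:Up}
|\overline{\sigma^v}|\le c\Up,\qquad\|\Up\|^2\le ca,\qquad\|\Up\|_{H^1(G)}^2+\|J\nabla\sigma^v\|^2\le c(a+\cD).
\end{equation}
Subtracting the vertical mean from \eqref{eq:PE} gives
\begin{equation}\label{eq:vt}
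\begin{gathered}
d\vt+[B(v,\vt)-\nu\Delta\vt]\,dt=F_0\,dt+\textstyle\sum_k[\phi_k\cdot\nabla\vt+h_k(\cdot,\vt)+\gamma_k]\,dW^k,\\
F_0=-\vt\cdot\nabla\vb-k_0\vt^\perp+\Div\overline{\vt\otimes\vt}+F_1.
\end{gathered}
\end{equation}
Here $F_1$ is the mean-free part of $f_v+\beta_0\int_z^0\nabla T$, and
\[
\gamma_k=(\phi_k+\psi_k)\cdot\nabla\vb+h_k(\cdot,v)-h_k(\cdot,\vt)+g_k(U)-\overline{\sigma_k^v}.
\]
Consequently $\|F_1^*\|^2\le ca$ and $|\gamma|\le c\Up$.

Fix $X\in\{X_0,X_1,X_2\}$, and let $\chi_s$ be its flow on $\overline G$. The Piola transform
\[
S_sv=(\det D\chi_s)(D\chi_s)^{-1}\,v\circ\chi_s
\]
preserves $\bH$ and $\bV$. For $0<s\le1$, Lemma \ref{lem:L} provides an operator $L_s$ on $\bH$ with
\begin{equation}\label{eq:L}
L_s=s^{-1}(S_s-1)+C_s,\qquad L_s^\dagger=s^{-1}(S_{-s}-1)+C_s'.
\end{equation}
Here $\dagger$ denotes the adjoint in $\bH$. The operators $C_s,C_s'$ commute with $J$ and are bounded on $\bH$ and on $\bV$, uniformly in $s$. Thus both $L_s$ and $L_s^\dagger$ preserve the no-slip condition, and no pressure will appear in the next estimate.

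\begin{lemma}[Conormal estimate]\label{lem:con}
Let $u=L_sv$, $E_s=\|Ju\|^2$ and $D_s=\|J\nabla u\|^2$. With constants independent of $s$,
\begin{align}
dE_s+c_0D_s\,dt&\le c\big(a+\|v\|_{L^4_xH^1_z}^4\big)(1+E_s)\,dt+\dM,\label{eq:con1}\\
dE_s+c_0D_s\,dt&\le c\big[a(1+E_s+\|\vt\|_4^4)+\||\vt|\nabla\vt\|^2\big]dt+\dM.\label{eq:con2}
\end{align}
\end{lemma}

\begin{proof}
Put $\zeta=J^2u$ and $\partial^sy=(y\circ\chi_s-y)/s$. In this proof, $v',v''$ and $\zeta'$ denote images of $v$ and $\zeta$ under operators that commute with $J$ and are bounded in the norms of $L^2$ and $H^1_0(G;L^2_z)$, uniformly in $s$. Thus $u=\partial^sv+v'$ and $\|u\|^2\le ca$. Also $\|\zeta\|_{L^2_xH^1_z}^2\le cE_s$ and $\|\zeta\|_{H^1_xH^1_z}^2\le cD_s$. It\^o's formula reads
\[
dE_s=2\big[-\nu\langle\nabla v,\nabla L_s^\dagger\zeta\rangle+\langle F_v,L_s^\dagger\zeta\rangle-b(v,v,L_s^\dagger\zeta)\big]dt+\|JL_sP\sigma^v\|^2dt+\dM.
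\]

\emph{Linear terms.} A change of variables gives $\langle\nabla v,\nabla L_s^\dagger\zeta\rangle=D_s+O(a^{1/2}D_s^{1/2})$. Also $|\langle F_v,L_s^\dagger\zeta\rangle|\le ca^{1/2}D_s^{1/2}$. Testing with elements of $\bH$ and using \eqref{eq:L}, we find, with errors measured in $L^2(M;\ell^2)$,
\[
L_sP\sigma^v=P\partial^s\sigma^v+O(a^{1/2})=P(\phi\cdot\nabla u+\psi\cdot\nabla\overline u)+O(a^{1/2}).
\]
By \eqref{eq:parJ}, these three terms contribute at most $-c_0D_s+ca$.

\emph{Nonlinear term.} Since $\Div S_sv=(\det D\chi_s)(\Div v)\circ\chi_s$, we have the identity $b(v,v,\zeta\circ\chi_{-s})=b(S_sv,v\circ\chi_s,\zeta)$. Therefore
\begin{equation}\label{eq:bsplit}
b(v,v,L_s^\dagger\zeta)=b(u,v\circ\chi_s,\zeta)+b(v,u,\zeta)+\textstyle\sum b(v',v'',\zeta'),
\end{equation}
where the sum has three terms, each with $v'\in\bV$. For these,
\begin{align*}
|b(v',\zeta',v'')|&\le c\|v''\|_{L^4_xL^2_z}\big(\|v'\|_{L^4_xL^2_z}\|\nabla\zeta'\|_{L^2_xH^1_z}+\|\nabla v'\|\|\partial_z\zeta'\|_{L^4_xL^2_z}\big)\\
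&\le ca^{1/2}D_s^{1/2}+ca^{3/4}(E_sD_s)^{1/4}\le\eps D_s+c_\eps a(1+E_s).
\end{align*}
In the first two terms of \eqref{eq:bsplit} we also move the derivatives onto $\zeta$. By \eqref{eq:J}, $\|w(u)\|\le cD_s^{1/2}$. Since $u=\zeta-\delta^2\partial_z^2\zeta$, the product $u\cdot\partial_z\zeta$ is a vertical derivative, and two integrations by parts give
\[
\int_Mw(v)\,u\cdot\partial_z\zeta=-\frac12\int_Mv\cdot\nabla\big(|\zeta|^2-\delta^2|\partial_z\zeta|^2\big).
\]
With $\hat\zeta=|\zeta|+|\partial_z\zeta|$, the two terms are thus bounded by
\[
cD_s^{1/2}\big[\mathcal Q(v)+\mathcal Q(v\circ\chi_s)\big],\qquad\mathcal Q(y)=\|J(y\otimes u)\|+\||y|\hat\zeta\|.
\]
By \eqref{eq:J} and \eqref{eq:lady}, $\mathcal Q(y)\le c\|y\|_{L^4_xH^1_z}(E_sD_s)^{1/4}$. This proves \eqref{eq:con1}.

For \eqref{eq:con2}, let $y\in\{v,v\circ\chi_s\}$. The last bound gives $\mathcal Q(\overline y)\le c(aE_sD_s)^{1/4}$. Ladyzhenskaya's inequality for each fixed $z$ gives
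\[
\|\hat\zeta\|_4^4\le c\sup_z\|\hat\zeta\|_{L^2(G)}^2D_s\le c\|u\|^2D_s\le caD_s.
\]
Next, write $u=\partial^s\vt+\overline u+v'$. The inequality $(|p|+|q|)|p-q|\le2\big||p|p-|q|q\big|$ in $\R^2$ yields $\||\widetilde y|\,\partial^s\vt\|\le2\|\partial^s(|\vt|\vt)\|\le c\||\vt|\nabla\vt\|$. We estimate $\widetilde y\otimes(\overline u+v')$ in $L^2_xL^1_z$ and use \eqref{eq:J}. Altogether,
\[
\mathcal Q(\widetilde y)\le c\big[\|\vt\|_4(aD_s)^{1/4}+\||\vt|\nabla\vt\|+(aE_sD_s)^{1/4}+a^{1/2}\big].
\]
Young's inequality now gives \eqref{eq:con2}.
\end{proof}

Define $\varphi_n$ by $\varphi_n(0)=\varphi_n'(0)=0$ and $\varphi_n''(r)=12\min(r,n)^2$. Put $\rho=\min(|\vt|,n)$ and $\Lambda_n=\int_M\varphi_n(|\vt|)$, so that $\Lambda_n\uparrow\|\vt\|_4^4$.

\begin{lemma}[$L^4$ estimate for $\vt$]\label{lem:L4}
If $\cD$ is locally integrable, then for every $\eps>0$, uniformly in $n$,
\begin{equation}\label{eq:L4}
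d\Lambda_n+c_0\|\rho\nabla\vt\|^2dt\le\big[\eps\cD+c_\eps a(1+\Lambda_n)\big]dt+\dM.
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $\varphi_n(|\cdot|)$ at $\vt$ lies between $4\rho^2$ and $12\rho^2$. The function $y=\rho|\vt|$ satisfies $\|y\|^2\le\Lambda_n$, $|\nabla y|\le2\rho|\nabla\vt|$ and $\rho^2|\vt|\le1+y^2$. Let $\mathsf e=\int_I|\vt|^2dz$. Apply It\^o's formula to \eqref{eq:vt}, use \eqref{eq:parQ}, and integrate $\Div\overline{\vt\otimes\vt}$ by parts. This gives
\[
d\Lambda_n+c_0\|\rho\nabla\vt\|^2dt\le c\int_M\big[(1+|\nabla\vb|)y^2+F_1^*(1+y^2)+\rho^2\mathsf e^2+\rho^2\Up^2\big]\,dt+\dM.
\]
As $\rho$ is a nondecreasing function of $|\vt|$, Chebyshev's integral inequality gives $\mathsf e\int_I\rho^2dz\le\int_Iy^2dz$. So the first three terms are handled by \eqref{eq:pot} with $r=2$ and $\cV=1+|\nabla\vb|+F_1^*+\mathsf e$, for which $\|\cV\|^2\le ca$. By \eqref{eq:Up}, the last term is at most $c\|y\|\|\Up\|_4^2\le c(\Lambda_na)^{1/2}(a+\cD)^{1/2}$.
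\end{proof}

\begin{proposition}\label{prop:split}
The processes $\cD$ and $\||\vt|\nabla\vt\|^2$ are integrable, and $\Up\in L^\infty_tL^2(G)\cap L^2_tH^1(G)$.
\end{proposition}

\begin{proof}
We first show local finiteness. The coefficient in \eqref{eq:con1} is locally integrable, and $E_s(t_0)\le c\|v(t_0)\|_V^2$. By Lemma \ref{lem:gron} and Fatou's lemma as $s\to0$, $\cD$ is locally integrable. Hence
\[
J\partial^sv=\frac1s\int_0^s(JXv)\circ\chi_r\,dr\to JXv\quad\text{locally in }L^2_tH^1_xL^2_z.
\]
In the same way, \eqref{eq:L4} shows that $\|\vt\|_4$ is locally bounded and that $\||\vt|\nabla\vt\|^2$ is locally integrable.

Now sum \eqref{eq:con2} over the three fields and add $c_1$ times \eqref{eq:L4}. Choose first $c_1$ large and then $\eps$ small. For $\mathcal E=\sum_XE_s+c_1\Lambda_n$ we obtain
\[
d\mathcal E+c_0\big(\cD+\||\vt|\nabla\vt\|^2\big)dt\le\big[ca(1+\mathcal E)+ce_{s,n}\big]dt+\dM,
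\]
where
\[
e_{s,n}=\sum_X\|J\nabla(\partial^sv-Xv)\|^2+\big(\||\vt|\nabla\vt\|^2-\|\rho\nabla\vt\|^2\big)+a\big(\|\vt\|_4^4-\Lambda_n\big).
\]
By the first part, $e_{s,n}\to0$ locally in $L^1_t$ as $s\to0$ and $n\to\infty$. Also $\mathcal E(t_0)\le c(1+\|v(t_0)\|_{V_1})^4$. Apply Lemma \ref{lem:gron} up to $\tau\wedge\tau_i$ and pass to this limit with Fatou's lemma. The resulting bound in probability for
\[
\operatorname*{ess\,sup}_t\sum_j\|JX_jv\|^2+\int\big(\cD+\||\vt|\nabla\vt\|^2\big)dt
\]
does not depend on $i$. Let $i\to\infty$ and use \eqref{eq:Up} and (N3d).
\end{proof}

\begin{lemma}[Bounds for $\nabla\vb$ and $w$]\label{lem:w}
The processes $\|\nabla\vb\|_4^4$ and $\|w^*\|_{12/5}^{12/7}$ are integrable.
\end{lemma}

\begin{proof}
By \eqref{eq:Up} and Proposition \ref{prop:split}, $\overline{\sigma^v}\in L^4_tL^4_x$. Let $Z$ be its stochastic convolution with the Stokes semigroup, started at $t_0$. By \eqref{eq:SMR} and localization, $\nabla Z\in L^4_tL^4_x$. The difference $y=\vb-Z$ is the unique weak solution of the linear problem
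\[
\partial_ty+\nu A_Gy+P_G(\vb\cdot\nabla y)=P_G\big(\overline{F_v}-\Div\overline{\vt\otimes\vt}-\vb\cdot\nabla Z\big),\qquad y(t_0)=\vb(t_0)\in H^1_0.
\]
The right-hand side is in $L^2_tL^2_x$, and $\|\vb\cdot\nabla y\|^2\le\eps\|A_Gy\|^2+c_\eps a\|\nabla y\|^2$. Testing the Galerkin approximations with $A_Gy$ gives $y\in L^\infty_tH^1\cap L^2_tH^2$. Thus $\nabla y\in L^4_tL^4_x$, which proves the first claim.

The process $J\vt$ solves a stochastic heat equation with the Dirichlet Laplacian $A_D=-\Delta$. Since $B(v,v)=\Div(v\otimes v)+\partial_z(wv)$, we have $\|JB(v,v)\|_{L^2_z}\le c\|v\|_{L^2_z}\|\nabla v\|_{L^2_z}$. Therefore
\[
\|JB(v,v)\|_{L^{6/5}_xL^2_z}\le c\|v\|^{2/3}\|\nabla v\|^{4/3}.
\]
As $H^{2/3}(G)\subset L^6(G)$, the forcing lies in $L^{3/2}_tD(A_D^{-1/3})$. By \eqref{eq:Up}, the noise coefficient lies in $L^2_tH^1_xL^2_z\subset L^2_tD(A_D^{1/6})$. Maximal $L^{3/2}$-regularity in Hilbert spaces \cite{dS} gains one power of $A_D$ on the forcing. The It\^o isometry gains half a power on the noise. Hence $J\vt\in L^{3/2}_tD(A_D^{2/3})$. Since $H^{4/3}(G)\subset W^{1,3}(G)$, \eqref{eq:J} gives $w\in L^{3/2}_tL^3_xL^2_z$. Finally,
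\[
(w^*)^2\le2\|w\|_{L^2_z}\|\Div v\|_{L^2_z}\in L^{6/7}_tL^{6/5}_x.\qedhere
\]
\end{proof}

\subsection{Tail estimate for $\vt$}
Fix $R\ge1$ with $|x|\le R$ on $G$, and put $K_N=(N\log N\log\log N)^{1/2}$.

\begin{proposition}\label{prop:tail}
Almost surely, for all sufficiently large $N\in\mathbb N$,
\[
\sup_{t\in[t_0,\tau)}\int_{\{|\vt|\ge7RK_N\}}|\vt|^2\le e^{-N/2}.
\]
\end{proposition}

\begin{proof}
Write $K=K_N$ and $\lambda=N/K$. We take $N$ large, and constants do not depend on $N$.

\emph{Step 1: the shifted variable.} By \eqref{eq:vt}, $Y=\vt/K-x$ satisfies
\begin{equation}\label{eq:Y}
dY+[B(v,Y)-\nu\Delta Y]\,dt=(F_0/K-v)\,dt+\textstyle\sum_k\Sigma_k\,dW^k,
\end{equation}
where
\[
\Sigma_k=\phi_k\cdot\nabla Y+m_k(\cdot,Y)+\gamma_k/K,\qquad m_k(x,z,\eta)=\phi_k+K^{-1}h_k(x,z,K(\eta+x)).
\]
The term $-v=-K(Y+x)-\vb$ is the damping. By (N3a) and (N3c), $|m|\le c(1+|\eta|)$, and $m$ is Lipschitz on bounded sets, uniformly in $N$.

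\emph{Step 2: the corrector.} Extend $\eta\cdot m$ from $\overline M\times\{|\eta|\le5R\}$ to a Lipschitz map $\R^5\to\ell^2$. Mollify it at scale $N^{-1/3}$ and cut it off in $\eta$. This gives a smooth $\mathsf h=(\mathsf h_k)$ on $\overline M\times\R^2$ that vanishes for $|\eta|\ge6R$ and satisfies
\begin{equation}\label{eq:h}
|\mathsf h-\eta\cdot m|\le cN^{-1/3}\ \text{ for }|\eta|\le5R,\qquad|\mathsf h|\le c,\qquad|D^j\mathsf h|\le c_jN^{(j-1)/3}\ \ (j\ge1).
\end{equation}
Here $D$ is the derivative in $(x,z,\eta)$. Let $\mu=N^{9/10}$, and define the Gaussian field $\vartheta(t,x,z,\eta)$ by
\[
d\vartheta=-\mu\vartheta\,dt+\textstyle\sum_k\mathsf h_k\,dW^k,\qquad\vartheta(t_0)=0.
\]
The standard deviations of $\vartheta$ and $D\vartheta$ are at most $cN^{-9/20}$, and that of $D^2\vartheta$ is at most $cN^{-7/60}$. As maps into $L^2(\Omega)$, these fields are $\frac12$-H\"older continuous with constants polynomial in $N$. Dudley's entropy bound and Borell's inequality \cite{AT} show that
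\begin{equation}\label{eq:theta}
\sup\big(|\vartheta|+|D\vartheta|\big)\le N^{-3/7},\qquad\sup|D^2\vartheta|\le N^{-1/10}
\end{equation}
holds on $[t_0,t_*]$ outside an event of probability at most $\exp(-N^{1/100})$. We stop all processes when \eqref{eq:theta} first fails. By the Borel--Cantelli lemma, almost surely this has no effect for large $N$.

\emph{Step 3: the functional.} Choose a smooth $\theta\colon\R\to\R$ with $\theta(0)=0$ and $\mathbf 1_{[1,N+1]}\le\theta'\le\mathbf 1_{[0,N+2]}$. Put $\Theta=e^\theta$ and $\varphi(r)=1+\int_0^r(\Theta-1)$. Since $\varphi(r)\ge\int_{r-1}^r\Theta$, we have
\begin{equation}\label{eq:phi}
\varphi'=\Theta-1,\qquad4|(\sqrt\Theta)'|^2\le\varphi''\le\Theta\le e\varphi.
\end{equation}
Set
\[
q=\tfrac12|Y|^2-\vartheta(t,x,z,Y)-8R^2,\qquad\Phi=\varphi(Nq).
\]
Below, $\Theta$, $\varphi'$ and $\varphi''$ are evaluated at $Nq$. We record three facts.
\begin{itemize}
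\item Where $|Y|\le3R$, in particular on $\Gamma_l$, we have $q<0$. There $\Phi=1$ and $\varphi'=\varphi''=0$.
\item Where $\varphi''\ne0$, we have $0<q\le2$, and hence $3R\le|Y|\le5R$.
\item Where $|Y|\ge6R$, we have $q\ge|Y|^2/4$, and hence
\begin{equation}\label{eq:lower}
\Phi\ge(\Theta-1)(Nq-N-2)\ge\Theta|Y|^2\ge e^N|Y|^2.
\end{equation}
\end{itemize}
Together with \eqref{eq:phi}, they show that $y=\sqrt\Theta\,Y$ satisfies
\begin{equation}\label{eq:y}
|y|^2\le c\Phi,\qquad|\nabla y|^2\le c\big(N^2\varphi''|\nabla q|^2+\varphi'|\nabla Y|^2+|\nabla Y|^2\big).
\end{equation}

\emph{Step 4: It\^o's formula.} Subscripts on $\vartheta$ denote partial derivatives. Let $p=Y-\vartheta_\eta$, and let $Q$ be the quadratic form of the matrix $\mathrm{Id}-\vartheta_{\eta\eta}\ge\frac12\mathrm{Id}$. By \eqref{eq:Y}, formally
\[
dq+[B(v,q)-\nu\Delta q]\,dt=\mathsf d\,dt+\textstyle\sum_k(\phi_k\cdot\nabla q+\mathsf r_k)\,dW^k,
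\]
where
\begin{align*}
\mathsf r_k&=p\cdot(m_k+\gamma_k/K)-\mathsf h_k+\phi_k\cdot\vartheta_x,\\
\mathsf d&=\Big[\sum_k\big(\tfrac12Q(\Sigma_k)-\partial_\eta\mathsf h_k\cdot\Sigma_k\big)-\nu\sum_i\big(Q(\partial_iY)-2\vartheta_{x_i\eta}\cdot\partial_iY-\vartheta_{x_ix_i}\big)\Big]\\
&\qquad-v\cdot(p+\vartheta_x)+p\cdot F_0/K+\mu\vartheta-w\vartheta_z.
\end{align*}
The transport term integrates to zero, and there are no boundary terms. So It\^o's formula from Section \ref{sec:pre} gives
\begin{equation}\label{eq:itoPhi}
d\int_M\Phi=\int_M\Big[N\varphi'\mathsf d+N^2\varphi''\Big(\tfrac12\sum_k|\phi_k\cdot\nabla q+\mathsf r_k|^2-\nu|\nabla q|^2\Big)\Big]dt+\dM.
\end{equation}

We estimate $\mathsf d$ on $\{|Y|\ge3R\}$, where $|\vt|\le2K|Y|$. By \eqref{eq:parQ} and \eqref{eq:theta}, the bracket in $\mathsf d$ is at most $-c_0|\nabla Y|^2+c|Y|^2+c\Up^2/K^2$. For the other terms,
\begin{gather*}
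-v\cdot(p+\vartheta_x)\le-\tfrac12K|Y|^2+c\Up|Y|,\qquad\mu|\vartheta|\le N^{33/70}=o(K),\\
|p\cdot F_0|/K\le c|Y|^2(1+|\nabla\vb|+F_2/K),\qquad F_2=|\Div\overline{\vt\otimes\vt}|+F_1^*.
\end{gather*}
By Proposition \ref{prop:split}, $F_2\in L^2_tL^2(G)$. Young's inequality leads to
\[
\mathsf d\le-c_0|\nabla Y|^2+|Y|^2\Big[-\frac K4+\frac cK\big(F_2+|\nabla\vb|^2+\Up^2\big)+N^{-3/7}w^*\Big].
\]
Where $\varphi''\ne0$, \eqref{eq:h} and \eqref{eq:theta} give $N^2|\mathsf r|^2\le cN^{4/3}+c\lambda^2\Up^2$. Now $\varphi''\le\varphi'+1$ and $N^{4/3}=o(NK)$. So the damping absorbs $cN^{4/3}\varphi''$, up to the additive constant $cN^{4/3}$. With \eqref{eq:y}, formula \eqref{eq:itoPhi} becomes
\begin{gather*}
d\int_M\Phi+c_0\|\nabla y\|^2dt\le\Big[\int_M\cV|y|^2+c(N^{4/3}+a)\Big]dt+\dM,\\
\cV=c\lambda(F_2+|\nabla\vb|^2)+c\lambda^2\Up^2+N^{4/7}w^*.
\end{gather*}

\emph{Step 5: conclusion.} Apply \eqref{eq:pot} to the three parts of $\cV$ with $r=2$, $r=2+\log\lambda$ and $r=12/5$, respectively. For the second part, \eqref{eq:GN} gives
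\[
\|\lambda^2\Up^2\|_r^{r'}\le(c\lambda^2r)^{r'}\|\Up\|^{2/(r-1)}\|\Up\|_{H^1}^2\le c\lambda^2\log\lambda\,(1+\|\Up\|^2)\|\Up\|_{H^1}^2.
\]
Therefore $d\int_M\Phi\le[\alpha_N\int_M\Phi+c(N^{4/3}+a)]\,dt+\dM$, where
\[
\alpha_N=c\lambda^2\log\lambda\,\big[1+\|F_2\|^2+\|\nabla\vb\|_4^4+(1+\|\Up\|^2)\|\Up\|_{H^1}^2\big]+cN^{48/49}\|w^*\|_{12/5}^{12/7}.
\]
We have $\lambda^2\log\lambda\le N/\log\log N$. By Proposition \ref{prop:split} and Lemma \ref{lem:w}, $\int_{t_0}^\tau\alpha_N\,dt=o(N)$ almost surely.

For the initial value, note that $\Phi\le1+ce^{2N}|\vt/K|^N$. By \eqref{eq:GN}, applied to $\|v(t_0)\|_{H^1_z}$, we have $\|\vt(t_0)\|_N\le c\sqrt N\|v(t_0)\|_{V_1}=o(K)$. So $\int_M\Phi(t_0)$ stays bounded as $N\to\infty$. Apply Lemma \ref{lem:gron} with $l=N^2$ and $L=N^4$, and then the Borel--Cantelli lemma. This gives $\sup_t\int_M\Phi\le e^{o(N)}$ almost surely. On $\{|\vt|\ge7RK\}$ we have $|Y|\ge6R$, so $|\vt|^2\le4K^2e^{-N}\Phi$ by \eqref{eq:lower}. The claim follows.
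\end{proof}

\subsection{Proof of Theorem \ref{thm:glob}}
Define
\[
\mathfrak m=\inf_{K\ge0}\big(K^2+\|(v^*-K)_+\|_4^4\big),\qquad\mathfrak n(t)=\int_{t_0}^t\mathfrak m\,ds.
\]
By \eqref{eq:pot}, $\int_M(v^*)^2|\partial_zv|^2\le\eps\|\nabla\partial_zv\|^2+c_\eps(1+\mathfrak m)\|\partial_zv\|^2$. We use \eqref{eq:itoz} for $v$, together with \eqref{eq:B4}, (N3) and \eqref{eq:par}, and obtain
\[
d\|\partial_zv\|^2+c_0\|\nabla\partial_zv\|^2dt\le c\big[(1+\mathfrak m)\|\partial_zv\|^2+a\big]dt+\dM.
\]
By Lemma \ref{lem:gron} there are a constant $c_2$ and an a.s.\ finite $\Xi$ such that
\begin{equation}\label{eq:exp}
\|v(t)\|_{H_1}^2+\int_{t_0}^t\|v\|_{V_1}^2ds\le\Xi\,e^{c_2\mathfrak n(t)},\qquad t_0\le t<\tau.
\end{equation}

We claim that $\mathfrak n$ is bounded. Otherwise, fix a path along which there are times $t_j<\tau$ with $\mathfrak n(t_j)=j$ for all $j\in\mathbb N$. Fix an integer $j_0>6c_2$. On $[t_j,t_{j+1}]$ take $N=j_0j$ and $y=(|\vt|-7RK_N)_+$. Then
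\[
\mathfrak m\le49R^2K_N^2+8\|\vb\|_4^4+8\|y^*\|_4^4,\qquad\|y^*\|_4^4\le c\|y\|\|v\|_{H_1}\|v\|_{V_1}^2,
\]
where the second bound follows from \eqref{eq:lady}. By Proposition \ref{prop:tail} and \eqref{eq:exp},
\[
\int_{t_j}^{t_{j+1}}\|y^*\|_4^4\,dt\le ce^{-j_0j/4}\big(\Xi\,e^{c_2(j+1)}\big)^{3/2}\to0.
\]
Also $\int_{t_j}^{t_{j+1}}\|\vb\|_4^4\,dt\to0$, because $a$ is integrable. Since $\int_{t_j}^{t_{j+1}}\mathfrak m\,dt=1$, we get for large $j$
\[
t_{j+1}-t_j\ge\frac{c_0}{j\log j\log\log j}.
\]
The series of these lower bounds diverges, which contradicts $t_j<t_*$.

Thus $\mathfrak n$ is bounded, and \eqref{eq:exp} gives $v\in L^\infty_tH_1\cap L^2_tV_1$. Now \eqref{eq:itoz}, \eqref{eq:B3}, (N2) and Lemma \ref{lem:gron} give the same for $U$. By \eqref{eq:lady}, $\|U^*\|_4^4$ is integrable. In view of \eqref{eq:blow}, $\xi>t_*$. Since $t_*$ was arbitrary, $\xi=\infty$.\qed

\begin{proof}[Proof of Corollary \ref{cor:strong}]
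Let $U$ be the global solution, so that $\|U\|_{L^4_xH^1_z}^4$ is integrable on bounded time intervals. For $Z=(v_Z,T_Z)\in D(A)$,
\[
\|v\cdot\nabla Z+w(v_Z)\partial_zU\|^2\le\eps\|AZ\|^2+c_\eps\big(1+\|U\|_{L^4_xH^1_z}^4\big)\|Z\|_V^2.
\]
In case (a), it follows that the linear problem
\[
\partial_tZ+AZ+P\big(v\cdot\nabla Z+w(v_Z)\partial_zU\big)=PF(U),\qquad Z(0)=U_0,
\]
has a solution in $C_tV\cap L^2_tD(A)$. An $L^2$ estimate shows uniqueness in $C_tH\cap L^2_tV$, so $Z=U$. In case (b), the strong solution agrees with $U$ by Theorem \ref{thm:max}. It\^o's formula for $\|A^{1/2}U\|^2$, the bound above and Lemma \ref{lem:gron} show that its norm in $C_tV\cap L^2_tD(A)$ cannot blow up in finite time.
\end{proof}

\section{Stratonovich noise}\label{sec:strat}

Let $\sigma_kU=P(\phi_k\cdot\nabla U)$. Its velocity part is $\phi_k\cdot\nabla v-\pi_k$, where $\pi_k=(1-P_G)\overline{\phi_k\cdot\nabla v}$. The Stratonovich equation is understood in It\^o form. This adds the drift $\frac12\sum_kP(\phi_k\cdot\nabla\sigma_kU)$, that is, it adds to $A$ the operator of the form
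\[
\mathfrak a_1(U,\zeta)=\tfrac12\textstyle\sum_k\langle\sigma_kU,\sigma_k\zeta\rangle.
\]

\begin{proof}[Proof of Theorem \ref{thm:strat}]
We go through the places where the new drift enters or where the size of $\phi$ was used.

\emph{Step 1: Section \ref{sec:max} and the vertical estimates.} Since $2\mathfrak a_1(U,U)=\|\sigma U\|^2$, the new drift compensates the It\^o correction in \eqref{eq:energy} and \eqref{eq:diff}. The error $e_{n,m}$ gains the term $cn^{-1}\|U^n\|_V\|U^m\|_{V_1}$, whose integral also tends to zero. Up to terms of $L^2$-norm $O(\|U\|_V)$, the vertical derivative of $\sigma_kU$ is $\phi_k\cdot\nabla\partial_zU$, and that of the flux $\frac12\sum_k\phi_k\otimes\sigma_kU$ is $\frac12\sum_k\phi_k\otimes(\phi_k\cdot\nabla\partial_zU)$. So the leading terms cancel in every estimate of $\|\partial_zU\|^2$, and what remains is at most $\eps\|\nabla\partial_zU\|^2+c_\eps\|U\|_V^2$. The same holds for $v$ alone.

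\emph{Step 2: Lemma \ref{lem:con}.} We have $S_{-s}^\dagger=S_s+O(s)$ on $\bH$, and $\sigma S_s=S_s\sigma+O(s)$ as maps $\bV\to L^2(M;\ell^2)$. Hence
\[
\mathfrak a_1(v,L_s^\dagger\zeta)=\mathfrak a_1(u,J^2u)+O(a^{1/2}D_s^{1/2}),\qquad L_s\sigma v=\sigma u+O(a^{1/2}).
\]
For functions on $I$ with $y_i=J^2\eta_i$, integration by parts gives
\[
\int_I\eta_1\big(\phi J^2\eta_2-J^2(\phi\eta_2)\big)=\delta^2\int_I\partial_z\phi\,(y_2\partial_zy_1-y_1\partial_zy_2).
\]
The right-hand side is $O(\delta\|J\eta_1\|_{L^2_z}\|J\eta_2\|_{L^2_z})$. Therefore
\[
\big|2\mathfrak a_1(u,J^2u)-\|J\sigma u\|^2\big|\le c\delta D_s,
\]
with $c$ independent of $\delta\le1$. For small $\delta$ this replaces \eqref{eq:parJ}.

\emph{Step 3: the remaining estimates.} In \eqref{eq:vt}, $\nu\Delta$ becomes $\Div(\mathsf a\nabla)$ with the Lipschitz matrix $\mathsf a=\nu\,\mathrm{Id}+\frac12\sum_k\phi_k\otimes\phi_k$. Conditions \eqref{eq:par} and \eqref{eq:parQ} hold for some $\kappa<1$ with $\mathsf a$ in place of $\nu\,\mathrm{Id}$. There is also a new force
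\[
F_3=\tfrac12\sum_k\Big[\phi_k\cdot\nabla(\phi_k\cdot\nabla\vb-\pi_k)-\overline{\phi_k\cdot\nabla\sigma_kv}\Big].
\]
Since $P_G$ is bounded on $H^1(G)$, \eqref{eq:span}, \eqref{eq:J} and \eqref{eq:Up} give
\begin{equation}\label{eq:F3}
\|F_3^*\|^2+\Big\|J\sum_k\phi_k\cdot\nabla\sigma_kv\Big\|^2\le c(a+\cD).
\end{equation}
In Lemma \ref{lem:L4}, with $y=\rho|\vt|$, the force $F_3$ contributes at most
\[
c\|F_3^*\|\|\vt\|_{L^4_xL^2_z}\|y\|_{L^4_xL^2_z}\le\eps(\cD+\|\nabla y\|^2)+c_\eps a(1+\Lambda_n).
\]
So Proposition \ref{prop:split} holds. By \eqref{eq:F3}, the new drifts in Lemma \ref{lem:w} then lie in $L^2_tL^2$, and that lemma holds too. In Proposition \ref{prop:tail} we add $F_3^*$ to $F_2$. The derivatives of $\mathsf a$ add $O(|Y|)$ to $\mathsf d$, which the damping absorbs. By Step 1, the proof of Theorem \ref{thm:glob} now applies.
\end{proof}

\appendix
\section{Auxiliary results}

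The first lemma is a form of Lenglart's inequality \cite{Le}.

\begin{lemma}[Stochastic Gronwall lemma]\label{lem:gron}
Let $E,D,\alpha,\beta\ge0$ be progressive processes on $[t_0,\tau)$, with $E$ continuous and $D,\alpha,\beta$ locally integrable. Suppose that $dE+D\,dt\le(\alpha E+\beta)\,dt+\dM$. Then for all $l,L>0$,
\[
\PP\Big(\sup_{t<\tau}e^{-\int_{t_0}^t\alpha}\Big[E(t)+\int_{t_0}^tD\Big]>L,\ \ E(t_0)+\int_{t_0}^\tau\beta\le l\Big)\le\frac lL.
\]
In particular, the supremum is a.s.\ finite on the event where $\int_{t_0}^\tau\beta<\infty$.
\end{lemma}

\begin{proof}
By the product rule, the expression under the supremum is at most $E(t_0)+\int_{t_0}^t\beta+\mathcal M(t)$, with a continuous local martingale $\mathcal M$ that starts at zero. Stop when $E(t_0)+\int_{t_0}^t\beta$ exceeds $l$. Then $l+\mathcal M$ is a nonnegative supermartingale, and the maximal inequality applies.
\end{proof}

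\begin{lemma}\label{lem:L}
For $0<s\le1$ there are operators $C_s,C_s'$ such that \eqref{eq:L} holds. They commute with $J$ and are bounded on $\bH$ and on $\bV$, uniformly in $s$.
\end{lemma}

\begin{proof}
By a change of variables, $S_{-s}^\dagger v=P[(D\chi_s)^Tv\circ\chi_s]$. Put $Z=s^{-1}(S_{-s}^\dagger-S_s)$. Both $Z$ and $Z^\dagger$ have the form $v\mapsto P[\mathsf m_s\,v\circ\chi_{\pm s}]$, with matrices $\mathsf m_s(x)$ that are bounded in $C^1(\overline G)$ uniformly in $s$.

On velocities, $D(A^{1/8})=\bH\cap H^{1/4}_xL^2_z$ carries no Dirichlet condition \cite{FM}, and $P$ is bounded on $H^{1/4}_xL^2_z$. So $Z$ and $Z^\dagger$ are uniformly bounded on $D(A^{1/8})$. For the spectral projections $P_i=\mathbf 1_{[4^i,4^{i+1})}(1+A)$, $i\ge0$, this implies
\[
\|P_iZP_j\|_{\bH\to\bH}\le c\,2^{-|i-j|/4}.
\]
Define
\[
C_s=\sum_{i\le j}P_iZP_j,\qquad C_s'=-\sum_{i<j}P_iZ^\dagger P_j.
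\]
The norm of $\bV$ is equivalent to $(\sum_i4^i\|P_iv\|^2)^{1/2}$, and neither operator raises the frequency. By Schur's test, both are uniformly bounded on $\bH$ and on $\bV$. They commute with $J$, because $Z$ and $A$ do. Finally $C_s-(C_s')^\dagger=Z$, which is \eqref{eq:L}.
\end{proof}

\end{document}
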